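\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ce}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\pa}{\partial}
\newcommand{\nd}{\nabla}
\newcommand{\Up}{\Upsilon}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ub}{\bar u}
\newcommand{\zb}{\bar z}
\newcommand{\zeb}{\bar\zeta}
\newcommand{\Xb}{\overline X}
\newcommand{\Yb}{\overline Y}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\Re}{\operatorname{Re}}
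\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Complex powers of the sub-Laplacian]
{CR Invariant complex powers of the sub-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CR invariant powers of the sub-Laplacian of Gover and Graham have
positive integer exponents. We determine how far their theorem extends to
non-integer complex exponents on strictly pseudoconvex manifolds. In three
dimensions there is, for every such exponent and every admissible pair of
weights, a pseudodifferential operator whose full symbol is natural and CR
invariant. In dimension $2n+1\geq5$ exactly $2n+4$ terms of the symbol can
be made invariant, and the obstruction persists for nonlocal constructions.
For integer exponents we show that the poles of the Gover--Graham operators
at nonnegative integer weights can be removed if and only if the dimension is
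three or the exponent is at most $n+1$.
\end{abstract}

\maketitle

\section{Introduction}

The CR invariant sub-Laplacian on the sphere belongs to a continuous family
of invariant operators, the intertwining operators of Knapp and Stein. Their
fractional members occur in sharp inequalities and in extension problems
(\cite{BFM}, \cite{FGMT}). In this paper we determine when the members of
non-integer exponent have curved analogues.

Let $M$ be a strictly pseudoconvex integrable CR manifold of dimension
$2n+1$. Denote by $\ce(w,w')$ the densities of weight $(w,w')$, where
$w,w'\in\C$ and $w-w'\in\Z$, and put
\begin{equation}\label{sab}
s=n+1+w+w',\qquad a=-n-1-w,\qquad b=-n-1-w'.
\end{equation}
Write $\N_0=\N\cup\{0\}$. The main theorem of Gover and Graham
(\cite[Theorem 1.2]{GG}) asserts that if
\begin{equation}\label{hyp}
s\in\N\qquad\text{and}\qquad (w,w')\notin\N_0\times\N_0,
\end{equation}
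then some natural differential operator
$\ce(w,w')\to\ce(w-s,w'-s)$ with principal part $\Delta_b^s$ is CR
invariant. Gover and Hirachi \cite{GH} raised the question of the sharpness
of this result. Our main concern is the first condition in \eqref{hyp}.

On the Heisenberg group $\bH=\{(z,u)\in\C^n\times\C:u+\ub=|z|^2\}$, the
intertwining operator for $s\notin\Z$ is the left invariant operator whose
kernel at the origin is $u^a\ub^b$. When $w=w'$ it is a multiple of
$$
|T|^s\,\frac{\Gamma\big(\frac{\Delta_b}{2|T|}+\frac{1+s}2\big)}
{\Gamma\big(\frac{\Delta_b}{2|T|}+\frac{1-s}2\big)},
$$
where $T$ is the Reeb field. By an {\em $s$-th power of $\Delta_b$} on $M$ we
mean a classical Heisenberg pseudodifferential operator
$\ce(w,w')\to\ce(w-s,w'-s)$ of order $2s$ with this model as principal part,
taken modulo smoothing operators. It is {\em natural} if each term of its
symbol is a universal polynomial in the curvature and torsion of a contact
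form and their covariant derivatives, and {\em CR invariant} if it does not
depend on the contact form. Precise definitions are in
Section~\ref{kernels}. In three dimensions the condition $s\in\N$ is
unnecessary:

\begin{theorem}\label{three}
Let $n=1$. For each $(w,w')$ with $s\in\C\setminus\Z$ there is a CR
invariant natural $s$-th power of $\Delta_b$,
$$
P_{w,w'}:\ce(w,w')\to\ce(w-s,w'-s).
$$
\end{theorem}

\noindent
In all higher dimensions it is necessary, and we can say exactly where
invariance breaks down.

\begin{theorem}\label{higher}
Let $n\geq2$ and $s\in\C\setminus\Z$. There is a natural $s$-th power
$P_\theta$ of $\Delta_b$ on $\ce(w,w')$ such that
$P_{\hat\theta}-P_\theta$ is of order $2s-(2n+4)$ for any two contact forms
$\theta,\hat\theta$. There is none for which this difference is always of
order $2s-(2n+5)$.
\end{theorem}

\noindent
Thus, for $\Re s>0$ and $(w,w')\notin\N_0\times\N_0$, a CR invariant natural
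$s$-th power of $\Delta_b$ exists if and only if $s\in\N$ or $n=1$. Giving up
naturality does not help:

\begin{theorem}\label{global}
Let $n\geq2$ and $s\in\C\setminus\Z$. One cannot assign an $s$-th power of
$\Delta_b$ on $\ce(w,w')$ to each closed hypersurface near the unit sphere of
$\C^{n+1}$ in such a way that the operators correspond under CR
diffeomorphisms and their symbols depend differentiably on the hypersurface
at the sphere.
\end{theorem}

For $w=w'$, invariant operators of fractional order arise in the scattering
theory of a complete metric with boundary $M$ (\cite{EMM}, \cite{GS},
\cite{HPT}). They depend on that metric as well as on $M$. The existence
half of Theorem~\ref{higher} reflects the familiar fact that a finite part of
the expansion of the Cheng--Yau metric is locally determined. On the boundary
of a domain one can also form invariant kernels of any weight from powers of
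the Bergman kernel, but their expansions contain logarithms.
Theorem~\ref{global} shows that for $n\geq2$ no differentiable construction
stays within the classical calculus.

The same methods bear on the second condition in \eqref{hyp}. Fix
$s=k\in\N$ and put $\ell=k-n-1$, so that $w'=\ell-w$. The coefficients of the
operators in \cite{GG} are rational in $w$, and a weight is excluded when all
the available formulae have a pole there. Locally $\ce(w,\ell-w)$ makes sense
for every $w\in\C$. By a {\em family} we mean a natural differential operator
whose numerical coefficients are functions of $w$, and which is CR invariant
with principal part $\Delta_b^k$ wherever these are defined.

\begin{theorem}\label{families}
If $n=1$ or $k\leq n+1$, there is a family which is polynomial in $w$. If
$n\geq2$ and $k>n+1$, there is a rational family whose only poles in $\C$ are
simple poles at $w=0,1,\dots,\ell$, and the coefficients of every family are
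unbounded near each of these points.
\end{theorem}

\noindent
The case $k\leq n+1$ is implicit in the Fefferman metric construction of
\cite{GG}. For $n=1$, individual operators at the weights in
$\N_0\times\N_0$ are provided by \cite[Theorem 1.3]{GG}, and for $w=w'$ also
by Marugame \cite{Ma}; the new point is that there is a single formula for
all weights. The last assertion of Theorem~\ref{families} concerns the
approach to an excluded weight and makes no claim about that weight taken by
itself. There is, for instance, an invariant operator on $\ce(1,1)$
(\cite{HMM}). The theorem shows that for $n\geq2$ it is not a limit of
invariant operators at nearby weights.

Section~\ref{kernels} sets up the formal kernels in terms of which we work.
In Section~\ref{exist} we construct a two-point density whose powers are the
required kernels. We use Fefferman's defining function \cite{F}, polarized as
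in \cite{BS}, and in three dimensions the Busemann functions of Marugame's
self-dual Einstein metric. Section~\ref{deform} contains the nonexistence
proofs. Like the conformal nonexistence theorems of \cite{Gr} and \cite{GH},
they use only terms linear in the curvature. The key is an explicit relation
among deformations of $\bH$, Proposition~\ref{relation}. In
Section~\ref{fam} we recover differential operators as residues, in the
spirit of \cite{GZ}, and prove Theorem~\ref{families}.

\section{Formal Kernels}\label{kernels}

Our conventions for pseudohermitian geometry and densities are those of
\cite[\S2]{GG}. In particular $\ce(-n-2,0)$ is the canonical bundle and
$\ce(-n-1,-n-1)$ is the bundle of volume densities.

Let $(\zeta,z,u)$ be coordinates on $\C\times\C^n\times\C$, and set
$$
r=\zeta\ub+u\zeb-|z|^2 .
$$
The equation $r=0$ defines the sphere $\bS\subset\C\mathbb P^{n+1}$, and
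$\bH$ is its part in the affine chart $\zeta=1$. We use $(z,\Im u)$ as
coordinates on $\bH$. A density of weight $(w,w')$ on a hypersurface in
$\C\mathbb P^{n+1}$ is a function homogeneous of bidegree $(w,w')$ on the
cone over it, and we identify it with its restriction to $\zeta=1$. A local
biholomorphism acts on densities through a homogeneous lift preserving
$d\zeta\wedge dz\wedge du$.

The word {\em degree} will refer to the dilations
$\delta_\lambda(z,u)=(\lambda z,\lambda^2u)$. Let $\cH_d$ be the space of
smooth functions on $\bH\setminus0$ homogeneous of degree $d$. Since
$\Re u\geq0$ on $\bH$, the principal branch of $u^a\ub^b$ lies in
$\cH_{2a+2b}$. Let $\cF_m$ be the space of polynomials in $z,u,\zb,\ub$
homogeneous of degree $m$. We regard these as functions of bidegree $(1,1)$
by inserting powers of $\zeta$ and $\zeb$. If $\phi$ is real and its Taylor
series at $0$ has only terms of degree at least $3$, we write
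$M_\phi=\{r+\phi=0\}$.

The vector fields
\begin{equation}\label{Y}
Y_j=z_j\pa_\zeta+\ub\,\pa_{\zb_j},\qquad
\Yb_j=\zb_j\pa_{\zeb}+u\,\pa_{z_j},\qquad
C=u\,\pa_\zeta-\ub\,\pa_{\zeb}
\end{equation}
satisfy $[\Yb_j,Y_l]=\delta_{jl}C$, the other brackets being zero. They span
the complexified Lie algebra of a group $\cN$ of unimodular linear maps. This
group preserves $r$, $u$ and the point $e=(1,0,0)$, and acts simply
transitively on $\bS\setminus0$. The fields $Y_j$ and $\Yb_j$ raise degree by
one.

A {\em Heisenberg chart} at $x\in M$ is a chart with values in $\bH$,
centered at $x$, in which the pullbacks of the CR structure by
$\delta_\lambda$ converge to the flat structure as $\lambda\to0$. Along with
it we trivialize densities by a section of the canonical bundle equal to
$dz\wedge du$ at $x$, up to a factor of modulus one. Two such charts differ by
a rotation and a dilation, composed with a map which is the identity up to
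terms of higher degree. Examples are the coordinates $(z,\Im u)$ on $M_\phi$,
and the pseudohermitian normal coordinates of Jerison and Lee \cite{JL}. The
latter are determined by a contact form and a unitary frame at $x$, and come
with a radially parallel coframe, which we use to trivialize densities.

A {\em formal kernel of weight $(a,b)$} assigns to each $x$, smoothly, a
formal section $y\mapsto K(x,y)\in\ce(b,a)_x\otimes\ce(a,b)_y$ which in a
Heisenberg chart at $x$ has the form
\begin{equation}\label{expansion}
K(x,\cdot)=\sum_{j\geq0}K_j,\qquad K_0=u^a\ub^b,\qquad
K_j\in\cH_{2a+2b+j}.
\end{equation}
Changes of chart are carried out by Taylor expansion. Give degree $2$ to the
pseudohermitian curvature and torsion and to $\nd_0$, and degree $1$ to
$\nd_\alpha$ and $\nd_{\bar\alpha}$. By a {\em curvature polynomial} we mean
a polynomial in the components at $x$ of the curvature, the torsion and their
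covariant derivatives. A formal kernel defined on all pseudohermitian
manifolds is {\em natural} if, in normal coordinates, $K_j$ is a universal
curvature polynomial of degree $j$ with coefficients in $\cH_{2a+2b+j}$. It
is {\em invariant to order $m$} if, in any fixed Heisenberg chart,
$K_0,\dots,K_{m-1}$ do not depend on the contact form.

\begin{lemma}\label{operations}
{\rm(a)} Products, conjugates and complex powers of natural formal kernels
are natural, and these operations preserve invariance to order $m$.

{\rm(b)} An iterated horizontal derivative of a natural formal kernel, in
either variable, again has an expansion whose terms are universal curvature
polynomials. Each derivative lowers degrees by one, and the leading term is
the same as on $\bH$.

{\rm(c)} Give $M_\phi$ the contact form $\frac i2(\pa-\bar\pa)(r+\phi)$. If
$K$ is natural, then each term of $K(0,\cdot)$ in the coordinates $(z,\Im u)$
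is a polynomial in the Taylor coefficients of $\phi$.
\end{lemma}

\begin{proof}
For (a), write $K=u^a\ub^b(1+F_1+F_2+\cdots)$ with $F_j\in\cH_j$ and use the
binomial series.

The Taylor coefficients of the coframe and the connection in normal
coordinates are universal curvature polynomials (\cite[\S2]{JL}). Normal
coordinates and parallel frames are obtained by solving ordinary differential
equations built from these. Express two points $x',y$ in normal coordinates
at $x$. Then the normal coordinates of $y$ centered at $x'$, and the change
of frame, have Taylor series in $(x',y)$ whose coefficients are universal
curvature polynomials. The part free of curvature is the flat expression
$x'^{-1}y$, and constant rescaling of $\theta$ shows that the other terms have
higher degree. The chain rule now gives (b).

In (c) the structure agrees with the flat one to leading order, so every
quantity which must be inverted has a fixed nonzero value at $0$. Hence the
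Taylor coefficients of the connection, of its curvature and torsion, and of
the normal coordinates are polynomials in those of $\phi$.
\end{proof}

We now relate formal kernels to operators. Let $s,a,b$ be as in \eqref{sab}
with $s\notin\Z$, so that $K_j$ has degree $d=j-2s-(2n+2)$. If $2s\notin\Z$,
then $K_j$ extends uniquely to a homogeneous distribution on $\bH$, and there
are no polynomials of degree $d$. If $2s$ is odd, we require that $K_j$ have
parity $(-1)^j$ under $z\mapsto-z$. This condition is independent of the
chart, and it holds for natural kernels, as one sees by reversing the frame.
Polynomials and derivatives of the delta function of degree $d$ have the
opposite parity $(-1)^d$. So again $K_j$ has a unique homogeneous extension of
its own parity, and it cannot be altered by adding a smooth function to the
kernel.

Heisenberg pseudodifferential operators are characterized by such expansions
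of their Schwartz kernels; every expansion occurs, and it determines the
operator modulo smoothing operators (\cite{BG}, \cite[Chapter 3]{Po}). We
define an {\em $s$-th power of $\Delta_b$} to be an operator whose kernel has
an expansion \eqref{expansion}, disregarding a normalizing constant. Since
$(b,a)=(w-s,w'-s)$, it maps $\ce(w,w')$ to $\ce(w-s,w'-s)$. We call it natural
if its formal kernel is natural; the symbol is obtained by termwise Fourier
transformation. The kernel is invariant to order $m$ precisely when
$P_{\hat\theta}-P_\theta$ is always of order $2s-m$. Prescribing $K_0$ is no
restriction: up to a constant, $u^a\ub^b$ is the only $\cN$-invariant density
of its weight on $\bH\setminus0$.

Finally, define the {\em residue} of $F\in\cH_{-2n-2}$ by
$$
\int_{1<|u|<R}F\,dV=(\res F)\log R .
$$
We normalize the Haar measure $dV$ so that, if $F$ depends only on $u$,
\begin{equation}\label{polar}
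\res F=\int_{-\pi/2}^{\pi/2}F(e^{i\vt})\cos^{n-1}\vt\,d\vt .
\end{equation}
The residue of a formal series of homogeneous volume densities is that of its
term of degree $-2n-2$.

\begin{lemma}\label{residue}
The residue vanishes on Lie derivatives of formal volume densities along
polynomial vector fields. It is independent of the Heisenberg chart.
\end{lemma}

\begin{proof}
We may assume that the field $Y$ and the volume form $\mu$ are homogeneous and
that $\iota_Y\mu$ is invariant under dilations. The integrals of $\iota_Y\mu$
over $|u|=1$ and $|u|=R$ then agree, so $\res(d\iota_Y\mu)=0$ by Stokes'
theorem. To any finite order, a change of Heisenberg chart is a composition of
a rotation, a dilation and flows of polynomial fields of positive degree. Each
of these preserves the residue.
\end{proof}

\section{Invariant Operators Via Two-Point Densities}\label{exist}

All weights can be treated at once by constructing a kernel of weight $(1,0)$.

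\begin{proposition}\label{Psi}
There is a natural formal kernel $\Psi$ of weight $(1,0)$ which is invariant
to order $2n+4$. If $n=1$, there is one which is invariant to all orders.
\end{proposition}

\noindent
By Lemma~\ref{operations}(a), the kernel $\Psi^a\overline\Psi{}^b$ is natural
and invariant to the same order as $\Psi$. So Proposition~\ref{Psi} implies
Theorem~\ref{three} and the first assertion of Theorem~\ref{higher}.

\begin{proof}[Proof of the first assertion of Proposition~\ref{Psi}]
By integrability, $M$ can be formally embedded at $x$, uniquely up to a formal
biholomorphism. In normal coordinates an embedding is found by correcting the
functions $z$ and $u$ degree by degree. Each step is a solvable linear
equation for the flat operator $\bar\pa_b$ on homogeneous polynomials. If we
use a fixed right inverse on its range, the image is a formal hypersurface
$M_\phi$, and the coefficients of $\phi$ and of the embedding are universal
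curvature polynomials.

Fefferman \cite{F} constructs a defining function $\varrho$ which solves the
complex Monge--Amp\`ere equation $J(\varrho)=1$ modulo $\varrho^{n+2}$. It is
unique modulo $\varrho^{n+3}$, and to that accuracy it transforms under
biholomorphisms as a density of weight $(1,1)$. Since $J(r)=1$, his iteration
gives $\varrho=r+\cdots$, where the omitted terms have degree at least $3$ and
coefficients polynomial in those of $\phi$. Let
$$
\Psi(x,\cdot)=\varrho(z,u,0,0)\big|_{M_\phi}=u+\cdots
$$
be the holomorphic part of the Taylor series $\varrho(z,u,\zb,\ub)$.
Polarizing the transformation law shows that $\Psi$ has weight $(1,0)$ in $y$
and $(0,1)$ in $x$, up to the ambiguity in $\varrho$. Adding a multiple of
$\varrho^{n+3}$ to $\varrho$ adds a multiple of $\Psi^{n+3}$ to $\Psi$, and
this starts in degree $2+(2n+4)$. Thus $\Psi_0,\dots,\Psi_{2n+3}$ depend only
on the CR structure. They are curvature polynomials, of the correct degrees by
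invariance under constant rescaling. We discard the remaining terms in normal
coordinates.
\end{proof}

For the rest of this section $n=1$. We use the following result of Marugame
\cite[Theorem 1.2 and \S2.2]{Ma}. For each contact form $\theta$ there is a
metric on $M\times(0,\infty)_\rho$, self-dual and Einstein to infinite order
at $\rho=0$, of the form
\begin{equation}\label{ach}
g=4\frac{d\rho^2}{\rho^2}+\frac{\theta^2}{\rho^4}
+\frac{2|\theta^1|^2}{\rho^2}+\rho\,h .
\end{equation}
Here $\theta^1$ is a unitary admissible coframe, and $h$ is a quadratic form
in $\rho^{-2}\theta$, $\rho^{-1}\theta^1$, $\rho^{-1}\theta^{\bar1}$ with
smooth coefficients, whose Taylor coefficients in $\rho$ are universal
curvature polynomials. The metrics for $\theta$ and $\hat\theta=e^\Up\theta$
correspond to infinite order under a diffeomorphism $\Phi$ which fixes $M$ and
pulls $\hat\theta$ back to a multiple of $\theta$ at the points of $M$.
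Moreover $\hat\rho=e^{\Up/2}\rho+O(\rho^2)$.

For $\bH$, the metric $g_0$ given by \eqref{ach} with $h=0$ is the complex
hyperbolic metric of the domain $r>0$, where $r=2\rho^2$. Thus
$\Re u=\rho^2+|z|^2/2$. Give $\rho$ degree one and put
$\bH^+=(\bH\times[0,\infty))\setminus0$. The inversion $(z',u')=(z/u,1/u)$ is
a diffeomorphism of $\bH^+$ and an isometry of $g_0$. It reverses degrees, and
$\rho'=\rho/|u|$. The function
$$
\beta_0=\log(|u|^2/\rho^2)=-\log\rho'^2
$$
therefore satisfies $|d\beta_0|_{g_0}=1$ and has gradient
$-\frac12\rho'\pa_{\rho'}$.

\begin{lemma}\label{busemann}
In normal coordinates at $x$, there is a unique formal solution
$\beta=\beta_0+\beta_1+\cdots$ of $|d\beta|_g^2=1$ in which $\beta_j$,
$j\geq1$, is smooth on $\bH^+$ and homogeneous of degree $j$. Each $\beta_j$
is a universal curvature polynomial with such functions as coefficients.
\end{lemma}

\begin{proof}
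By \eqref{ach}, the inverse metric has a Taylor expansion
$g_0^{-1}+\gamma_1+\gamma_2+\cdots$, where $\gamma_j$ is homogeneous of degree
$j$, is divisible by $\rho^2$, and does not involve $\pa_\rho$. Also
$g_0^{-1}$ is divisible by $\rho^2$. The part of degree $j$ of the equation is
therefore
$$
-\rho'\pa_{\rho'}\beta_j=E_j,
$$
where $E_j$ is determined by the $\gamma_l$ and $\beta_0,\dots,\beta_{j-1}$,
is smooth on $\bH^+$, and vanishes at $\rho=0$. In the primed coordinates
$E_j$ and $\beta_j$ have degree $-j$, so $\beta_j$ must tend to zero as
$\rho'\to\infty$. The only possible solution is
$$
\beta_j=\int_{\rho'}^\infty E_j\,\frac{d\rho'}{\rho'},
$$
the integral being taken with $z'$ and $\Im u'$ fixed. The function
$E_j/\rho'$ is smooth on $\bH^+$ and has degree $-j-1\leq-2$ in these
coordinates. Hence the integral and all its derivatives converge locally
uniformly on $\bH^+$. The last statement follows by induction.
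\end{proof}

\begin{lemma}\label{sigma}
The series $\sigma(x,\cdot)=(\rho^2e^\beta)|_{\rho=0}=|u|^2+\cdots$ is a
natural formal kernel of weight $(1,1)$, invariant to all orders.
\end{lemma}

\begin{proof}
Write $\Phi$ in the normal coordinates at $x$ of $\theta$ and $\hat\theta$,
using positively proportional frames. The condition on $\Phi^*\hat\theta$
says that $\Im\hat u$ has no terms linear in $z$, $\zb$ or $\rho$. So
$\delta_\lambda^{-1}\Phi\delta_\lambda$ has a limit $\Phi_0$ as $\lambda\to0$,
and the same holds for $\Phi^{-1}$. The map $\Phi_0$ is an isometry of $g_0$
which restricts on $\bH$ to the dilation by $e^{\Up(x)/2}$. An isometry is
determined by its boundary values, so $\Phi_0$ is this dilation. Since
$\hat\rho/\rho$ is smooth and positive, it follows that
$\Phi^*\hat\beta-\Up(x)$ is a series of the form considered in
Lemma~\ref{busemann}. By uniqueness it equals $\beta$. Hence
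$$
\hat\sigma(x,y)=e^{\Up(x)+\Up(y)}\sigma(x,y),
$$
which is the transformation law of a density of weight $(1,1)$ in each
variable. Naturality follows from Lemma~\ref{busemann} and the case of
constant $\Up$.
\end{proof}

It remains to recover a phase from $\sigma$, which plays the role of
$|\Psi|^2$.

\begin{proof}[Proof of the second assertion of Proposition~\ref{Psi}]
Consider the mixed derivative
$$
D=\bar\pa_b^{(x)}\pa_b^{(y)}\log\sigma\in(\ce_{\bar1})_x\otimes(\ce_1)_y .
$$
It is independent of $\theta$, because a change of $\theta$ adds
$\Up(x)+\Up(y)$ to $\log\sigma$. Exterior multiplication by the weighted
contact form identifies $\ce_1$ with $\ce(-2,1)$. So $D$ has weight $(-2,1)$
in $y$ and $(1,-2)$ in $x$.

On $\bH$ we have $\sigma=|\Psi|^2$ with $\Psi=u_y+\ub_x-z_y\zb_x$, and
$T^{1,0}$ is spanned by $Z=\pa_z+\zb\,\pa_u$. There
$$
D=\overline Z_xZ_y\log\Psi=\frac{|z_y-z_x|^2-\Psi}{\Psi^2}
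=\frac{\overline\Psi}{\Psi^2}.
$$
By Lemma~\ref{operations}(b), $D$ is in general a natural formal kernel of
weight $(-2,1)$. We take $\Psi=(\sigma/D)^{1/3}$.
\end{proof}

\section{Obstructions Via Deformations of the Sphere}\label{deform}

In this section $n\geq2$. The group $U(n)$ acts on the enveloping algebra of
the fields \eqref{Y}. Let $\cS$ be the span of the $U(n)$-orbit of
$Y_1^2\Yb_2^2$. Each element of this orbit is a product of four commuting
fields. If $f$ is independent of $z$ and $\zb$, then
$Y_1^2\Yb_2^2f=z_1^2\zb_2^2\,\pa_\zeta^2\pa_{\zeb}^2f$. So for each
$S\in\cS$ there is a polynomial $h_S$, quadratic in $z$ and in $\zb$, such
that
\begin{equation}\label{Saction}
Sf=h_S(z,\zb)\,\pa_\zeta^2\pa_{\zeb}^2f
\qquad\text{for } f=f(\zeta,u,\zeb,\ub).
\end{equation}

Introduce also the holomorphic vector field
\begin{equation}\label{X}
X=(u/\zeta)^{n+2}\Big(u\,\pa_u+(n+3)\big(\zeta\pa_\zeta
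+\textstyle\sum_j z_j\pa_{z_j}\big)\Big).
\end{equation}
It is homogeneous and vanishes at $e$. Its divergence is
$(n+3)(u/\zeta)^{n+2}(1-(n+1)+n)=0$. Thus the flow $\Phi_t$ of $X+\Xb$ is the
lift of a family of local biholomorphisms. The hypersurfaces
$\{r\circ\Phi_t=0\}$ are all equivalent to $\bH$, and their first variation is
$(X+\Xb)r\in\cF_{2n+6}$.

\begin{proposition}\label{relation}
There are finitely many $S_m\in\cS$ and $\phi_m\in\cF_{2n+2}$ such that, on
$\zeta=1$,
\begin{equation}\label{key}
r^{n+3}=(X+\Xb)r+\sum_mS_m\phi_m .
\end{equation}
\end{proposition}

\noindent
We first draw the consequences of this relation, and prove it at the end of
the section.

\begin{proof}[Proof of Theorem~\ref{higher} using Proposition~\ref{relation}]
Only nonexistence remains to be shown. Suppose that $K$ is a natural formal
kernel of weight $(a,b)$, invariant to order $2n+5$. On $M_\phi$ write
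\begin{equation}\label{F}
K(0,\cdot)=u^a\ub^b\,F^\phi,\qquad F^\phi=1+F^\phi_1+F^\phi_2+\cdots,
\end{equation}
where the density at the first point is evaluated at $e$, and
$F_j^\phi\in\cH_j$ in the coordinates $(z,\Im u)$. We ignore all terms with
$j>2n+4$, so that $F^\phi$ depends only on the hypersurface. We have $F^0=1$.
By Lemma~\ref{operations}(c) we may define
$$
L\phi=\sum_jL_j\phi,\qquad L_j\phi=\frac d{dt}F_j^{t\phi}\Big|_{t=0},
$$
and extend $L$ complex linearly. It has four properties.

First, invariance under dilations gives
\begin{equation}\label{Lhom}
L_j(\phi\circ\delta_\lambda)=\lambda^{j+2}L_j\phi,
\end{equation}
so $L$ maps $\cF_{j+2}$ to $\cH_j$.

Second, $g\in\cN$ maps $M_{t\phi\circ g}$ to $M_{t\phi}$ and preserves $e$ and
$u$. Hence $F^{t\phi\circ g}=F^{t\phi}\circ g$. The coordinate expression of
this map depends on $t$, but this does not contribute at first order because
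$F^0$ is constant. Therefore
\begin{equation}\label{Lequi}
L(\phi\circ g)=(L\phi)\circ g ,
\end{equation}
and $L$ commutes with $Y_j$ and $\Yb_j$.

Third, $L(r^{n+3})=0$, since $r+tr^{n+3}$ defines $\bH$.

Fourth, the kernel of $\{r\circ\Phi_t=0\}$ is $(u^a\ub^b)\circ\Phi_t$. As
$Xu=u^{n+3}$ on $\zeta=1$, this gives
$$
L\big((X+\Xb)r\big)=a\,u^{n+2}+b\,\ub^{n+2}.
$$

Applying $L$ to \eqref{key}, we obtain on $\bH\setminus0$
\begin{equation}\label{divergence}
a\,u^{n+2}+b\,\ub^{n+2}=-\sum_mS_m(L\phi_m),\qquad L\phi_m\in\cH_{2n}.
\end{equation}
We test this equation against
$$
\chi=|u|^{-2n-4}\,(u\zeb-\zeta\ub)\,
\big(\log(u/\zeta)-\log(\ub/\zeb)\big).
$$
This has weight $(-n-1,-n-1)$, so it is a smooth volume density on
$\bH\setminus0$. With $u=|u|e^{i\vt}$ it equals $-4|u|^{-2n-3}\vt\sin\vt$.
After expanding the logarithms, each term of $\chi$ is affine either in
$\zeta$ or in $\zeb$. Hence $S\chi=0$ for all $S\in\cS$ by \eqref{Saction}.
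The fields \eqref{Y} act on volume densities as Lie derivatives, so four
applications of Lemma~\ref{residue} give
$$
\res\big(\chi\,S_m(L\phi_m)\big)=\res\big((S_m\chi)\,L\phi_m\big)=0 .
$$

To evaluate the other side, put
$\omega=e^{i\vt}\cos\vt=\frac12(1+e^{2i\vt})$. Then $\omega$ vanishes at
$\vt=\pm\pi/2$, and
$$
e^{i(n+2)\vt}\sin\vt\cos^{n-1}\vt
=\frac d{d\vt}\Big(\frac{\omega^n}n-\frac{\omega^{n+1}}{n+1}\Big),
\qquad \int_{-\pi/2}^{\pi/2}\omega^j\,d\vt=\frac\pi{2^j}.
$$
Integrating by parts in \eqref{polar} yields
$$
\res(\chi u^{n+2})=\res(\chi\ub^{n+2})
=4\pi\Big(\frac1{n2^n}-\frac1{(n+1)2^{n+1}}\Big)\neq0 .
$$
So \eqref{divergence} forces $a+b=0$. But $a+b=-(n+1+s)$ and $s\notin\Z$.
\end{proof}

For Theorem~\ref{global} we need only a weak form of differentiability.
Identify the unit sphere with $\bS$. Let $\cV$ be the space of smooth real
densities $\phi$ of weight $(1,1)$ on $\C\mathbb P^{n+1}$ whose Taylor series
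at $0$ start in degree at least $3$. For small $\phi\in\cV$, the hypersurface
$M_\phi$ is closed and near $\bS$, and the operator assigned to it defines
$F^\phi$ by \eqref{F}. We assume that for $j\leq2n+4$ there are continuous
linear maps $L_j:\cV\to\cH_j$ such that
$\frac d{dt}F_j^{\phi_t}|_{t=0}=L_j\dot\phi_0$ in $C^\infty(\bH\setminus0)$
for every smooth curve $\phi_t$ in $\cV$ with $\phi_0=0$.

\begin{proof}[Proof of Theorem~\ref{global}]
Dilations and elements of $\cN$ are projective maps preserving $\bS$. Hence
$F^0=1$, and \eqref{Lhom} and \eqref{Lequi} hold. We show by induction on $j$
that $L_j\phi=0$ whenever $\phi$ vanishes near $0$.

For such $\phi$, the induction hypothesis and \eqref{Lequi} give
$L_j(\phi\circ g)=L_j\phi$ for $g\in\cN$. Also $L_j\phi$ depends only on
$\phi|_\bS$, since a multiple of $r$ does not move the hypersurface. As $\cN$
is simply transitive on $\bS\setminus0$, it follows that
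\begin{equation}\label{nonlocal}
L_j\phi=H\int_\bS\phi\,|u|^{-2n-4}
\end{equation}
for a fixed $H\in\cH_j$. Replacing $\phi$ by $\phi\circ\delta_\lambda$
multiplies the integral by $\lambda^{2n+6}$. So \eqref{Lhom} gives $H=0$
unless $j=2n+4$. In that case let $\eta$ be a compactly supported cutoff
function, equal to $1$ near $0$ and nonincreasing along the orbits of the
dilations. Put $\psi=|z|^{2n+6}\eta$ and
$$
\phi=\psi-2^{-2n-6}\,\psi\circ\delta_2=|z|^{2n+6}(\eta-\eta\circ\delta_2).
$$
Then $\phi$ vanishes near $0$, and $L_j\phi=0$ by \eqref{Lhom}. The integral
in \eqref{nonlocal} is positive, so again $H=0$.

Thus each $L_j$ is supported at $0$, and by \eqref{Lhom} it depends only on
the part of degree $j+2$ of the Taylor series. We obtain maps
$L:\cF_{j+2}\to\cH_j$ with the first three properties in the previous proof.
For the fourth, replace $X$ by the divergence-free lift of a vector field
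which is holomorphic near the closed ball $r\geq0$ and agrees to high order at
$0$ with the projection of $X$. A Taylor polynomial in affine coordinates for
the ball will do. So \eqref{divergence} holds, and we reach the same
contradiction.
\end{proof}

The proof of Proposition~\ref{relation} rests on two lemmas about the element
$$
\Pi=\prod_{c=-1}^{n+1}(N-cC),\qquad N=\sum_j\Yb_jY_j .
$$

\begin{lemma}\label{factor}
There are finitely many $S_m,S_m'\in\cS$ such that
$\Pi=\sum_mS_m\,Q\,S_m'$, where $Q=\prod_{c=1}^{n-1}(N-cC)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the average over $U(n)$ of $(Y_1^2\Yb_2^2)(Y_2^2\Yb_1^2)$. It
lies in the span of the products of two elements of $\cS$. Modulo $C$ the
enveloping algebra is a polynomial algebra, whose $U(n)$-invariants are the
polynomials in $N$. By induction on the degree, $\Omega$ is therefore a
quartic form in $N$ and $C$. It is nonzero, because modulo $C$ it is the
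average of the nonnegative function $|Y_1|^4|Y_2|^4$.

Represent the algebra on polynomials in $\xi\in\C^n$ by $Y_j=\xi_j$,
$\Yb_j=\pa/\pa\xi_j$, $C=1$. Then $\cS$ annihilates the constants and the
linear forms, on which $N$ equals $n$ and $n+1$. So $\Omega$ is divisible by
$N-nC$ and $N-(n+1)C$. The representation $Y_j=\pa/\pa\xi_j$, $\Yb_j=\xi_j$,
$C=-1$ shows in the same way that it is divisible by $N$ and $N+C$. Hence
$\Pi$ is a constant multiple of $Q\Omega$. Finally, $[N,Y_j]=CY_j$ and
$[N,\Yb_j]=-C\Yb_j$, so $Q$ commutes with $\cS$.
\end{proof}

\begin{lemma}\label{evaluate}
Let $G=\zeta\log\zeta\cdot\zeb\log\zeb$. Then on $\zeta=1$,
$$
\Pi G=(-1)^{n+3}\big((n+1)!\big)^2\big(r^{n+3}-(X+\Xb)r\big).
$$
\end{lemma}

\begin{proof}
The operators $U=u\,\pa_\zeta$, $V=\ub\,\pa_{\zeb}$ and
$W=|z|^2\pa_\zeta\pa_{\zeb}$ commute. On polynomials $f(U,V,W)$ define the
invertible operators $\sA=1+U\pa_W$ and $\sB=1+V\pa_W$. From \eqref{Y} we find
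$Y_j(fG)=z_j\pa_\zeta(\sB f)G$, and then
$$
N(fG)=\big((W\sA+nU)\sB f\big)G,\qquad C(fG)=\big((U-V)f\big)G .
$$
We use these formulae to let $N$ and $C$ act on $f$. Put
$f_m=\sA^{m-2}\sB^{n+1}W^m$, so that $f_0=1$. Since $[\sA,W]=U$ and
$[\sB,W]=V$,
$$
Nf_m=\sA^{m-2}\sB^{n+1}
\big(\sA\sB W^{m+1}+(n+1-m)U\sB W^m-(n+2)V\sA W^m\big).
$$
Now $\sB W^{m+1}=W^{m+1}+(m+1)VW^m$ and $U\sB-V\sA=U-V$. Therefore
$$
Nf_m=f_{m+1}+(n+1-m)Cf_m .
$$
Taking $m=0,\dots,n+2$ in turn gives $\Pi G=f_{n+3}G$, where
$$
f_{n+3}=\sum\binom{n+1}p\binom{n+1}q\frac{(n+3)!}{l!}\,U^pV^qW^l .
$$
The sum is over $p+q+l=n+3$ with $p,q\leq n+1$. The general term
differentiates $n+3-q\geq2$ times in $\zeta$ and $n+3-p\geq2$ times in $\zeb$.
For $j\geq2$, the $j$-th derivative of $\zeta\log\zeta$ at $1$ is
$(-1)^j(j-2)!$. Hence on $\zeta=1$,
$$
\Pi G=(-1)^{n+3}\big((n+1)!\big)^2
\sum\frac{(n+3)!}{p!\,q!\,l!}\,u^p\ub^q(-|z|^2)^l .
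$$
This sum is the multinomial expansion of $r^{n+3}$ without the terms with
$p\geq n+2$ or $q\geq n+2$. The terms with $p\geq n+2$ add up to
$u^{n+3}+(n+3)u^{n+2}(\ub-|z|^2)=Xr$, and those with $q\geq n+2$ to $\Xb r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{relation}]
By \eqref{Saction}, $S_m'G=h_{S'_m}(z,\zb)/(\zeta\zeb)$ lies in $\cF_4$. Since
$Q$ raises degree by $2n-2$, we have $QS_m'G\in\cF_{2n+2}$. By
Lemmas~\ref{factor} and \ref{evaluate}, \eqref{key} holds with $\phi_m$ a
constant multiple of $QS_m'G$.
\end{proof}

\section{Families of Differential Operators}\label{fam}

Fix $k\in\N$ and let $w'=\ell-w$, where $\ell=k-n-1$. We work locally, so $w$
may be any complex number. A natural differential operator
$\ce(w,w')\to\ce(w-k,w'-k)$ is a linear combination of the complete
contractions of degree $2k$ which are linear in the density. These form a
finite list independent of $w$; let $c$ be the vector of coefficients. The
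transformation laws in \cite[\S2]{GG} are polynomial in $w$. So CR invariance,
together with the normalization of the principal part, is a linear system
\begin{equation}\label{system}
\mathsf M(w)\,c=\mathsf v
\end{equation}
whose entries are polynomials in $w$ of bounded degree. We may take it to be
finite.

We recall what the tractor construction provides (\cite[Proposition 4.2 and
the proof of Theorem 4.1]{GG}). Using only unbarred, or only barred, tractor
indices gives two CR invariant natural operators $R_1(w)$, $R_2(w)$,
polynomial in $w$. After multiplication by constants their principal parts are
$d_1(w)\Delta_b^k$ and $d_2(w)\Delta_b^k$, where
$$
d_1(w)=\prod_{j=0}^{k-2}(w-j),\qquad d_2(w)=\prod_{j=0}^{k-2}(w'-j).
$$
Being polynomial identities, these facts hold for all $w\in\C$.

\begin{lemma}\label{holo}
If $n=1$ or $k\leq n+1$, then \eqref{system} has a holomorphic solution near
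every point of $\C$.
\end{lemma}

\begin{proof}
Away from $\N_0\times\N_0$ we use $R_1/d_1$ or $R_2/d_2$. Otherwise let $\Psi$
be as in Proposition~\ref{Psi}, and for $f\in\ce(w,w')$ set
$$
R(w)f(x)=\res\big(\Psi(x,\cdot)^a\,\overline{\Psi(x,\cdot)}{}^{\,b}f\big),
$$
where $f$ is replaced by its Taylor series at $x$. The argument is a formal
volume density which starts in degree $2a+2b=-2n-2-2k$. So only
$\Psi_0,\dots,\Psi_{2k}$ contribute, and under our hypothesis these are
invariant. By Lemma~\ref{residue}, $R(w)$ is a CR invariant differential
operator. In normal coordinates it is a universal polynomial of degree $2k$ in
the curvature, the torsion, $f$ and their covariant derivatives, with
coefficients entire in $w$. After averaging over $U(n)$, Weyl's theorem
expresses it by complete contractions with entire coefficients.

The principal symbol of $R(w)$ is $U(n)$-invariant, hence a multiple of that
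of $\Delta_b^k$. Up to a fixed nonzero constant, the multiple is
$$
\res\big(u^a\ub^b|z|^{2k}\big)
=2^k\int_{-\pi/2}^{\pi/2}e^{i(a-b)\vt}\cos^{n+k-1}\vt\,d\vt
=\frac{2^{1-n}\pi\,\Gamma(n+k)}{\Gamma(-a)\Gamma(-b)},
$$
by Cauchy's beta integral. This is nonzero when $(w,w')\in\N_0\times\N_0$, so
we may divide by it near such a weight.
\end{proof}

We also need some values of the flat operator. Write
$[x]_j=x(x-1)\cdots(x-j+1)$.

\begin{lemma}\label{flat}
Let $w\notin\Z$, and let $P$ be given by a solution of \eqref{system}. There
is a constant $\kappa\neq0$, depending only on $n$ and $k$, such that on $\bH$
$$
P(u^\mu\ub^\nu)(0)=\kappa\,[n+w]_\mu\,[n+w']_\nu
\qquad(\mu,\nu\in\N_0,\ \mu+\nu=k).
$$
\end{lemma}

\begin{proof}
Denote the left side by $\lambda(\mu,\nu)$. Invariance under $\cN$ gives
$P(Y_jf)(0)=0$ for all $f$. Take
$f=\zb_j\zeta^{w-\mu}\zeb^{w'-\nu-1}u^\mu\ub^\nu$ with $\mu+\nu=k-1$, sum over
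$j$, and use $|z|^2=u+\ub$. This yields
$$
(w-\mu)\lambda(\mu+1,\nu)+(n+w-\mu)\lambda(\mu,\nu+1)=0 .
$$
The recursion determines $\lambda$ up to a factor $\kappa$, and
$[n+w]_\mu[n+w']_\nu$ satisfies it. By Vandermonde's identity,
$P(|z|^{2k})(0)=\kappa\,[n+k-1]_k$. The left side is determined by the
principal part, and equals $\Delta_b^k(|z|^{2k})(0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{families}]
Suppose $n=1$ or $k\leq n+1$. Putting $\mathsf M$ in Smith normal form over
$\C[w]$ turns \eqref{system} into scalar equations $m_j(w)c_j=v_j(w)$. By
Lemma~\ref{holo}, $v_j$ vanishes at each point to at least the order of $m_j$.
So $m_j$ divides $v_j$, and there is a polynomial solution.

Now let $n\geq2$ and $\ell\geq1$. The greatest common divisor of $d_1$ and
$d_2$ is $d=\prod_{j=0}^{\ell}(w-j)$. Choose polynomials with
$e_1d_1+e_2d_2=d$. Then $(e_1R_1+e_2R_2)/d$ is a family with at most simple
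poles at $0,\dots,\ell$ and no others.

It remains to prove unboundedness. Conjugation interchanges the points $w=0$
and $w=\ell$, so it suffices to consider
$$
w=p+\ep,\qquad w'=q+1-\ep,\qquad p,q\in\N_0,\quad p+q=\ell-1,
$$
with $\ep\neq0$ small. Let $P$ be given by any solution $c$ of \eqref{system}
at this weight. For a function $f$ of bidegree $(w,w')$ near $e$ in
$\C^{n+2}$, let $\Theta^\phi(f)$ be the value at $e$ of $P(f|_{M_\phi})$, and
set $\dot\Theta(\phi,f)=\frac d{dt}\Theta^{t\phi}(f)|_{t=0}$. As in
Section~\ref{deform}, invariance under $\cN$ and under $\Phi_t$ gives
$$
\dot\Theta(Y\phi,f)=-\dot\Theta(\phi,Yf),\qquad
\dot\Theta\big((X+\Xb)r,f\big)=-\Theta^0\big((X+\Xb)f\big)
$$
for $Y$ any of the fields \eqref{Y}. Also $\dot\Theta(r^{n+3},f)=0$. Hence
\eqref{key} implies
\begin{equation}\label{balance}
\Theta^0\big((X+\Xb)f\big)=\sum_m\dot\Theta(\phi_m,S_mf).
\end{equation}

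Take $f=\zeta^\ep\zeb^{1-\ep}u^p\ub^q$. By \eqref{Saction}, $S_mf$ contains
the factor $\ep^2(1-\ep)^2$. So the right side of \eqref{balance} is bounded
by a constant times $|c|\,|\ep|^2$. By \eqref{X}, on $\zeta=1$ we have
$$
(X+\Xb)f=\big(p+(n+3)\ep\big)u^{p+n+2}\ub^q
+\big(q+(n+3)(1-\ep)\big)u^p\ub^{q+n+2}.
$$
Since $p+q+n+2=k$, Lemma~\ref{flat} shows that the left side of
\eqref{balance} is
$$
-\kappa\,(n+p)!\,(n+q+1)!\,
\Big(\frac p{(n+1)!}+\frac{q+n+3}{n!}\Big)\,\ep+O(\ep^2).
$$
The coefficient of $\ep$ is nonzero. Therefore $|c|$ is bounded below by a
positive multiple of $1/|\ep|$.
\end{proof}

\end{document}
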